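\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}

\title[A short proof of the cumulative Batchelor law]{A short proof of the cumulative Batchelor law\\ with deterministic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liss and Mattingly showed that a passive scalar, stirred by strong alternating sawtooth shears and fed by a smooth deterministic source, converges to a limit that obeys the cumulative Batchelor law. We give a short, self-contained proof of their theorem in discrete and continuous time. Exponential mixing is obtained from one change of variables in a line integral, and the law is then deduced by testing the limit against its own partial sums. The proof also identifies the energy flux as half of a Green--Kubo variance.
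\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

In the absence of diffusion, a scalar $\rho$ that is carried by a divergence-free velocity field $u$ on $\T^d=\R^d/\Z^d$ and replenished by a source $F$ satisfies
\begin{equation}\label{eq:transport}
\begin{cases}
\partial_t\rho+u\cdot\nabla\rho=F,\\
\rho|_{t=0}=\rho_0.
\end{cases}
\end{equation}
If $u$ is regular and stretches exponentially, then the scalar supplied at large scales spends about the same time in each dyadic band of frequencies. This is the content of Batchelor's prediction \cite{Batchelor} that $|\hat\rho(t,k)|^2\approx|k|^{-d}$ at large times. Writing $\Pi_{\le N}$ for the projection onto the Fourier modes $|k|\le N$ and summing, one arrives at the \emph{cumulative Batchelor law}
\begin{equation}\label{eq:cumulative}
\|\Pi_{\le N}\rho\|_{L^2}^2\approx\log N .
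\end{equation}

Liss and Mattingly \cite{LM} gave the first proof of \eqref{eq:cumulative} with $u$ and $F$ both deterministic. Their velocity field alternates between two piecewise linear shears of large amplitude $\alpha$, and their proof has two main parts. The first is an exponential mixing estimate whose rate improves with $\alpha$. It uses three anisotropic norms and several geometric decompositions of curves along the singularity set of the time-one map \cite[Section~4]{LM}. The second is a decay estimate for correlations after a frequency cutoff, which requires control of the singularity sets of all iterates and of their points of intersection \cite[Section~5]{LM}.

In this paper we replace the first part by a single inequality for a single norm, and we show that the second part can be omitted. We recover all four main results of \cite{LM}, with explicit constants. Beyond elementary facts about Sobolev spaces on the torus, no earlier result is used.

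\subsection{Background and previous works}\label{sec:background}

The cumulative law was first proved by Bedrossian, Blumenthal, and Punshon-Smith \cite{BBPS}, for random velocity fields and a source that is white in time. Cooperman and Rowan \cite{CR} later obtained lower bounds on thin annuli. We follow \cite{BBPS} in using two time scales proportional to $\log N$: before the first, the Lipschitz bound on $u$ keeps the scalar below frequency $N$, and after the second, mixing has moved it above $N$. More recently, Blumenthal and Cooperman \cite{BC} proved the cumulative law with a deterministic source for strong smooth shears with random phases. Their theorem concerns a random flow and does not contain that of \cite{LM}, for which we know of no proof other than the original.

The sawtooth flow was shown to mix exponentially by Elgindi, Liss, and Mattingly \cite{ELM}. Our mixing argument descends from the work of Demers and Liverani \cite{DL}, from which we take the weighting of short curves by a power of their length and the comparison of nearby curves through matched and unmatched pieces. Three further ideas come from \cite[Section~4]{LM}: to prove a contraction directly for large $\alpha$, to compare only unweighted integrals over translates of a segment, and to bring in the mean-zero condition through this comparison. Related norms for the same map are used by Coti Zelati, Sorella, and Villringer \cite{CZSV} to construct a fast dynamo.

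The variance formula in Lemma~\ref{lem:sums} is classical, as is the fact that zero variance characterizes coboundaries; see Leonov \cite{Leonov}. Grotta-Ragazzo and Smania \cite{GRS} studied infinite Birkhoff sums as distributions, with forced advection as one motivation. They derived a logarithmic Besov upper bound from exponential mixing by cutting the sum at a logarithmic time, as we do for our upper bound. For piecewise expanding interval maps they also showed that the variance governs the regularity of the sum.

\section{Results and discussion}\label{sec:results}

Let $\tau:\R\to\R$ be the one-periodic function with $\tau(x)=|x-1/2|$ on $[0,1]$. From now on $d=2$, and $u=u_\alpha$ is the time-one periodic velocity field
\[
u_\alpha(t,x,y)=
\begin{cases}
(0,\,2\alpha\tau(x)) & t\in[0,1/2),\\
(2\alpha\tau(y),\,0) & t\in[1/2,1).
\end{cases}
\]
We denote its flow from time $0$ to time $t$ by $\Phi_t$ and set $\phi_t=\Phi_t^{-1}$. The time-one map is
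\begin{equation}\label{eq:T}
T_\alpha=\Phi_1=T_2\circ T_1,\qquad T_1(x,y)=(x,y+\alpha\tau(x)),\qquad T_2(x,y)=(x+\alpha\tau(y),y).
\end{equation}
All functions are real valued, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product or its extension to $H^{-s}\times H^s$. We use the norms
\[
\|g\|_{H^s}^2=\sum_{k\in\Z^2}(1+4\pi^2|k|^2)^s|\hat g(k)|^2,\qquad
\|g\|_{W^{1,\infty}}=\|g\|_{L^\infty}+\|\nabla g\|_{L^\infty},
\]
so that $\|g\|_{H^1}\le\|g\|_{W^{1,\infty}}$. For $t\in[0,1]$, each of $\Phi_t$ and $\phi_t$ is a composition of two area-preserving shears with Lipschitz constants at most $1+\alpha$. Composition with $\phi_t$ is therefore an isometry of $L^2$. By the chain rule and duality it also acts on $H^{\pm1}$, with
\begin{equation}\label{eq:composition}
\|g\circ\phi_t\|_{H^{\pm1}}\le(1+\alpha)^2\|g\|_{H^{\pm1}},\qquad t\in[0,1].
\end{equation}

Theorems~\ref{thm:discrete}--\ref{thm:flux} below contain the theorems with the same numbers in \cite{LM}. We have not tried to optimize the numerical constants.

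\subsection{Discrete-time model}

If the source adds a fixed function $f$ at each integer time, then one period of \eqref{eq:transport} is described by the map
\[
\mathcal K_\alpha(\rho)=\rho\circ T_\alpha^{-1}+f,
\]
which is continuous on $H^{-1}$ by \eqref{eq:composition}. The candidate for its fixed point is
\begin{equation}\label{eq:series}
\rho_\infty=\sum_{n=0}^\infty f\circ T_\alpha^{-n}.
\end{equation}

\begin{theorem}\label{thm:discrete}
Let $f\in W^{1,\infty}(\T^2)$ have mean zero and $\|f\|_{L^2}=1$, and let $\alpha\ge10^8\|f\|_{W^{1,\infty}}^4$.
\begin{itemize}
\item[(1)] The series \eqref{eq:series} converges in $H^{-s}$ for every $s>0$. Its sum is a fixed point of $\mathcal K_\alpha$ and does not belong to $L^2$.
\item[(2)] If $\rho_0\in W^{1,\infty}(\T^2)$ has mean zero, then $\mathcal K_\alpha^n(\rho_0)\to\rho_\infty$ in $H^{-s}$ for every $s>0$.
\item[(3)] There is $N_\alpha\ge1$, depending on $\alpha$ and $f$, such that
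\[
\frac1{13}\,\frac{\log N}{\log\alpha}\le\|\Pi_{\le N}\rho_\infty\|_{L^2}^2\le4\,\frac{\log N}{\log\alpha}\qquad\text{for all }N\ge N_\alpha .
\]
\end{itemize}
\end{theorem}

Let us explain why the second part of the original proof can be avoided. In \cite{LM}, the square $\|\Pi_{\le N}\rho_\infty\|_{L^2}^2$ is expanded as a double series. The off-diagonal terms are hard to estimate because $\Pi_{\le N}$ does not commute with the dynamics. We instead test $\rho_\infty$ against the partial sum $S_m=\sum_{n<m}f\circ T_\alpha^{-n}$. Only ordinary correlations occur in $\langle\rho_\infty,S_m\rangle$ and $\|S_m\|_{L^2}^2$, and both quantities equal $m\sigma_\alpha^2(f)+O(1)$, where
\begin{equation}\label{eq:sigma}
\sigma_\alpha^2(f)=\|f\|_{L^2}^2+2\sum_{n=1}^\infty\langle f\circ T_\alpha^{-n},f\rangle
\end{equation}
is the Green--Kubo variance. When $m$ is a small multiple of $\log N/\log\alpha$, the modes above $N$ contribute only $O(1)$ to the pairing. The lower bound in (3) then follows from the Cauchy--Schwarz inequality.

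\begin{remark}[The role of large $\alpha$]
The threshold for $\alpha$ must depend on $f$. Fix a large $\alpha$, and let $w\ne0$ be smooth, of mean zero, and supported in a small disc on which $T_\alpha$ is affine. For the smooth source $f=w-w\circ T_\alpha^{-1}$, the series \eqref{eq:series} telescopes to $w\in L^2$. The hypothesis on $\alpha$ in Theorem~\ref{thm:discrete} excludes this by forcing $\sigma_\alpha^2(f)\ge1/2$.
\end{remark}

\subsection{Continuous-time results}

Write $F_t=F(t,\cdot)$. A bounded function $\rho:[0,\infty)\to H^{-1}$ is called a solution of \eqref{eq:transport} if
\begin{equation}\label{eq:weak}
\langle\rho(t)-\rho(0),\psi\rangle=\int_0^t\Big(\langle\rho(r),u_\alpha(r)\cdot\nabla\psi\rangle+\langle F_r,\psi\rangle\Big)\,\dee r
\end{equation}
for all $t\ge0$ and $\psi\in C^\infty(\T^2)$. The pairing makes sense because $u_\alpha(r)\cdot\nabla\psi$ is bounded in $H^1$.

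\subsubsection{Cumulative Batchelor's law}

The first result applies to every smooth periodic source.

\begin{theorem}\label{thm:continuous0}
Let $\alpha\ge10^6$, and let $F$ be smooth and time-one periodic, with $F_t$ of mean zero for all $t$. Then \eqref{eq:transport} has a time-one periodic solution $\rho_\infty$ that belongs to $L^\infty([0,\infty);H^{-s})$ for every $s>0$. If $\rho$ is the solution with mean-zero datum $\rho_0\in W^{1,\infty}(\T^2)$, then $\|\rho(t)-\rho_\infty(t)\|_{H^{-s}}\to0$ as $t\to\infty$ for every $s>0$. Finally, there is $C_\alpha$, depending on $\alpha$ and $F$, such that
\[
\|\Pi_{\le N}\rho_\infty(t)\|_{L^2}^2\le C_\alpha\log N\qquad\text{for all }t\ge0,\ N\ge2 .
\]
\end{theorem}

For the sources singled out in \cite{LM} there is a matching lower bound.

\begin{theorem}\label{thm:continuous}
Suppose that $F(t,x,y)=\eta(t)h(y)$ for $t\in[0,1)$. Here $h\in C^\infty(\T)$ has mean zero and unit $L^2$ norm, and $\eta\ge0$ is smooth and supported in $(1/2,1)$, with $\bar\eta:=\int_0^1\eta\,\dee t>0$. If $\alpha\ge10^8\|h\|_{W^{1,\infty}}^4$, then there is $N_\alpha\ge1$ such that
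\[
\frac{\bar\eta^2}{13}\,\frac{\log N}{\log\alpha}\le\|\Pi_{\le N}\rho_\infty(t)\|_{L^2}^2\le4\bar\eta^2\,\frac{\log N}{\log\alpha}\qquad\text{for all }t\ge0,\ N\ge N_\alpha .
\]
Consequently there is no time at which $\rho_\infty(t)$ belongs to $L^2$.
\end{theorem}

\subsubsection{Non-vanishing energy flux}

The energy that advection removes from the modes $|k|\le N$ during one period is
\[
\mathcal T_N=\int_0^1\big\langle\Pi_{\le N}\rho_\infty(t),\Pi_{\le N}\big(u_\alpha\cdot\nabla\rho_\infty(t)\big)\big\rangle\,\dee t .
\]
We compute its limit in terms of the net input over one period, which is the mean-zero Lipschitz function
\begin{equation}\label{eq:falpha}
f_\alpha=\int_0^1F_r\circ\Phi_r\circ T_\alpha^{-1}\,\dee r .
\end{equation}

\begin{theorem}\label{thm:flux}
In the setting of Theorem~\ref{thm:continuous0}, we have $\lim_{N\to\infty}\mathcal T_N=\frac12\sigma_\alpha^2(f_\alpha)\ge0$. In the setting of Theorem~\ref{thm:continuous}, this limit is at least $\bar\eta^2/4$, and so is strictly positive.
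\end{theorem}

\begin{remark}[Flux and spectrum]
Let $\mathcal T$ denote the limiting flux. Theorem~\ref{thm:flux} and the estimate \eqref{eq:twosided-t} below give a dichotomy for every source allowed in Theorem~\ref{thm:continuous0}. If $\mathcal T=0$, then $\rho_\infty$ is bounded in $L^2$. If $\mathcal T>0$, then for all $t$ and all large $N$,
\[
\frac{\mathcal T}4\,\frac{\log N}{\log\alpha}\le\|\Pi_{\le N}\rho_\infty(t)\|_{L^2}^2\le5\mathcal T\,\frac{\log N}{\log\alpha}.
\]
\end{remark}

\section{Proof of main theorems}\label{sec:proofs}

We first state the mixing estimate and deduce the four theorems from it. Its proof, in Section~\ref{sec:mixing}, does not depend on the present section.

\subsection{Quantitative exponential mixing}

\begin{theorem}\label{thm:mixing}
Let $\alpha\ge4$, and let $f\in W^{1,\infty}(\T^2)$ have mean zero. For every $n\ge0$,
\begin{equation}\label{eq:mixing}
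\|f\circ T_\alpha^{-n}\|_{H^{-1}}\le3\sqrt\alpha\,\Big(\frac{400}\alpha\Big)^n\|f\|_{W^{1,\infty}} .
\end{equation}
\end{theorem}

For $\alpha\ge800$, pairing with $f\in H^1$ and summing over $n\ge1$ shows that \eqref{eq:sigma} converges and that
\begin{equation}\label{eq:sigmabound}
\big|\sigma_\alpha^2(f)-\|f\|_{L^2}^2\big|\le\frac{4800}{\sqrt\alpha}\,\|f\|_{W^{1,\infty}}^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:discrete}}

The passage from mixing to Batchelor's law is contained in the following lemma, which makes no reference to the flow.

\begin{lemma}\label{lem:sums}
Let $A>0$ and $0<\theta<1<L$. Suppose that $g_0,g_1,\ldots\in H^1(\T^2)$ and $c_0,c_1,\ldots\in\R$ satisfy
\[
\langle g_n,g_j\rangle=c_{|n-j|},\qquad\|g_n\|_{H^{-1}}\le A\theta^n,\qquad\|g_n\|_{H^1}\le AL^n
\]
for all $n,j\ge0$. Then
\begin{equation}\label{eq:interp}
\|g_n\|_{H^{-s}}\le A\theta^{sn},\qquad0<s\le1,
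\end{equation}
so that $\rho=\sum_{n\ge0}g_n$ converges in $H^{-s}$ for every $s>0$. Moreover, $c_0+2\sum_{k\ge1}c_k=\sigma^2$ for some $\sigma\ge0$, and there is $B$, depending only on $A$, $\theta$, and $L$, such that
\begin{equation}\label{eq:sums}
\sigma\sqrt{\frac{\log N}{2\log L}}-B\le\|\Pi_{\le N}\rho\|_{L^2}\le\sigma\sqrt{\frac{\log N}{\log(1/\theta)}}+B\qquad\text{for all }N\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The constants in $O(\cdot)$ depend only on $A$, $\theta$, and $L$. Since $\|g_n\|_{L^2}=\|g_0\|_{L^2}\le A$, interpolation between $L^2$ and $H^{-1}$ gives \eqref{eq:interp}. In particular, $\|\rho\|_{H^{-1/2}}=O(1)$.

\smallskip
\textbf{Step 1} (Partial sums): We have $|c_k|=|\langle g_k,g_0\rangle|\le A^2\theta^k$. Hence $V=c_0+2\sum_{k\ge1}c_k$ and $e_m=\sum_{k\ge1}\min(k,m)c_k$ are $O(1)$, uniformly in $m\ge0$. Let $S_m=\sum_{n<m}g_n$. Counting the pairs of indices with a given difference, we find
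\begin{equation}\label{eq:partial}
\|S_m\|_{L^2}^2=mV-2e_m,\qquad\langle\rho-S_m,S_m\rangle=\sum_{0\le j<m\le n}c_{n-j}=e_m .
\end{equation}
Letting $m\to\infty$ in the first identity shows that $V\ge0$. With $\sigma=\sqrt V$, the same identity gives
\begin{equation}\label{eq:Sm}
\|S_m\|_{L^2}=\sigma\sqrt m+O(1).
\end{equation}

\textbf{Step 2} (Upper bound): Take $m=\lceil\log N/\log(1/\theta)\rceil$, so that $N\theta^m\le1$. Then
\[
\|\Pi_{\le N}\rho\|_{L^2}\le\|S_m\|_{L^2}+7N\sum_{n\ge m}\|g_n\|_{H^{-1}}\le\|S_m\|_{L^2}+O(1),
\]
and the upper bound in \eqref{eq:sums} follows from \eqref{eq:Sm}.

\smallskip
\textbf{Step 3} (Lower bound): Take $m=\lfloor\log N/(2\log L)\rfloor$, so that $L^m\le\sqrt N$. Then
\[
\|S_m-\Pi_{\le N}S_m\|_{H^{1/2}}\le N^{-1/2}\|S_m\|_{H^1}\le N^{-1/2}\frac{AL^m}{L-1}=O(1).
\]
By the second identity in \eqref{eq:partial} and the bound on $\|\rho\|_{H^{-1/2}}$,
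\[
\|S_m\|_{L^2}^2=\langle\Pi_{\le N}\rho,S_m\rangle+\langle\rho,S_m-\Pi_{\le N}S_m\rangle-e_m
\le\|\Pi_{\le N}\rho\|_{L^2}\|S_m\|_{L^2}+O(1).
\]
For nonnegative numbers, $X^2\le XY+D$ implies $X\le Y+\sqrt D$. Thus $\|S_m\|_{L^2}\le\|\Pi_{\le N}\rho\|_{L^2}+O(1)$, and \eqref{eq:Sm} gives the lower bound.
\end{proof}

Now let $\alpha\ge10^6$ and $t\in[0,1]$, and let $f$ be any mean-zero Lipschitz function. We have $400/\alpha\le\alpha^{-1/2}$ and $(1+\alpha)^2\le\alpha^3$. By \eqref{eq:composition}, \eqref{eq:mixing}, and the preservation of area, Lemma~\ref{lem:sums} applies with
\begin{equation}\label{eq:choice}
g_n=f\circ T_\alpha^{-n}\circ\phi_t,\qquad\theta=\alpha^{-1/2},\qquad L=\alpha^3,\qquad\sigma=\sigma_\alpha(f),
\end{equation}
and with $A=1+\alpha^4\|f\|_{W^{1,\infty}}$. None of these constants depends on $t$.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Since $\|f\|_{W^{1,\infty}}\ge\|f\|_{L^2}=1$, we have $\alpha\ge10^8$ and may use \eqref{eq:choice} with $t=0$. Lemma~\ref{lem:sums} shows that \eqref{eq:series} converges in every $H^{-s}$ and that
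\[
\sigma_\alpha(f)\sqrt{\frac{\log N}{6\log\alpha}}-B\le\|\Pi_{\le N}\rho_\infty\|_{L^2}\le\sigma_\alpha(f)\sqrt{\frac{2\log N}{\log\alpha}}+B .
\]
By \eqref{eq:sigmabound}, $1/2\le\sigma_\alpha^2(f)\le3/2$. As $B$ is independent of $N$, this proves (3), and hence also $\rho_\infty\notin L^2$. Part (2) follows from the identity
\begin{equation}\label{eq:difference}
\mathcal K_\alpha^n(\rho_0)-\rho_\infty=\rho_0\circ T_\alpha^{-n}-\sum_{k\ge n}f\circ T_\alpha^{-k}
\end{equation}
and from \eqref{eq:interp}, applied to the iterates of both $\rho_0$ and $f$. Finally, $\rho_\infty$ is the limit of an orbit of the continuous map $\mathcal K_\alpha:H^{-1}\to H^{-1}$, so it is a fixed point.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:continuous0},~\ref{thm:continuous}, and~\ref{thm:flux}}

As in \cite{LM}, we reduce to the discrete model with source $f_\alpha$. Set
\[
G_t=\int_0^tF_r\circ\Phi_r\,\dee r,\qquad\text{so that}\qquad G_1=f_\alpha\circ T_\alpha .
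\]
Integration along characteristics shows that the solution with Lipschitz datum $\rho_0$ is $\rho(t)=(\rho_0+G_t)\circ\phi_t$. Hence $\rho(1)=\mathcal K_\alpha(\rho_0)$, where $\mathcal K_\alpha$ is now defined with $f=f_\alpha$. By the periodicity of $u_\alpha$ and $F$,
\[
\rho(n+t)=\big(\mathcal K_\alpha^n(\rho_0)+G_t\big)\circ\phi_t,\qquad n=0,1,2,\ldots,\quad t\in[0,1).
\]
For the same $n$ and $t$, we define a time-one periodic function by
\begin{equation}\label{eq:cycle}
\rho_\infty(n+t)=G_t\circ\phi_t+\sum_{k=0}^\infty f_\alpha\circ T_\alpha^{-k}\circ\phi_t .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:continuous0}]
The first term in \eqref{eq:cycle} has $L^2$ norm at most $\|F\|_{L^\infty}$, and the series is covered by Lemma~\ref{lem:sums} and \eqref{eq:choice}. It follows that $\rho_\infty$ is bounded in every $H^{-s}$, and that
\begin{equation}\label{eq:twosided-t}
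\sigma_\alpha(f_\alpha)\sqrt{\frac{\log N}{6\log\alpha}}-B'\le\|\Pi_{\le N}\rho_\infty(t)\|_{L^2}\le\sigma_\alpha(f_\alpha)\sqrt{\frac{2\log N}{\log\alpha}}+B'
\end{equation}
for all $t\ge0$ and $N\ge1$, where $B'=B+\|F\|_{L^\infty}$. This gives the bound $C_\alpha\log N$.

The difference $\rho(n+t)-\rho_\infty(n+t)$ is the right-hand side of \eqref{eq:difference} composed with $\phi_t$. By \eqref{eq:interp}, it tends to zero in every $H^{-s}$ as $n\to\infty$, uniformly in $t\in[0,1)$. This is the claimed attraction. It also shows that the solutions $\rho(n+\cdot)$ converge to $\rho_\infty$ in $H^{-1}$, uniformly on $[0,\infty)$. Passing to the limit in \eqref{eq:weak}, we conclude that $\rho_\infty$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
For $r\in[1/2,1]$, the map $\Phi_r\circ T_\alpha^{-1}$ is a horizontal shear and leaves $y$ unchanged. Thus \eqref{eq:falpha} reads $f_\alpha(x,y)=\bar\eta\,h(y)$, and \eqref{eq:sigmabound} gives
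\begin{equation}\label{eq:special}
\tfrac12\bar\eta^2\le\sigma_\alpha^2(f_\alpha)\le\tfrac32\bar\eta^2 .
\end{equation}
The theorem follows by inserting this in \eqref{eq:twosided-t} and taking $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
By \eqref{eq:weak}, each Fourier coefficient of $\rho_\infty$ is Lipschitz in time. We may therefore pair the equation with $\Pi_{\le N}\rho_\infty$ and integrate over a period. The time derivative integrates to zero, which leaves
\[
\mathcal T_N=\int_0^1\langle\rho_\infty(t),\Pi_{\le N}F_t\rangle\,\dee t\ \longrightarrow\ \int_0^1\langle\rho_\infty(t),F_t\rangle\,\dee t\qquad\text{as }N\to\infty .
\]
The series in \eqref{eq:cycle} converges in $H^{-1}$ uniformly in $t$, so it can be integrated term by term. Since $F_t\circ\Phi_t=\partial_tG_t$, the limit equals
\[
\int_0^1\langle G_t,\partial_tG_t\rangle\,\dee t+\sum_{k=0}^\infty\int_0^1\langle f_\alpha\circ T_\alpha^{-k},\partial_tG_t\rangle\,\dee t
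=\frac12\|G_1\|_{L^2}^2+\sum_{k=0}^\infty\langle f_\alpha\circ T_\alpha^{-k},G_1\rangle .
\]
As $G_1=f_\alpha\circ T_\alpha$, this is $\frac12\sigma_\alpha^2(f_\alpha)$, which is nonnegative by Lemma~\ref{lem:sums}. The last assertion follows from \eqref{eq:special}.
\end{proof}

\section{Uniform-in-$\alpha$ exponential mixing}\label{sec:mixing}

It remains to prove Theorem~\ref{thm:mixing}. Throughout this section $\alpha\ge4$, and functions on $\T^2$ are regarded as periodic functions on $\R^2$.

\subsection{A square root of $T_\alpha^{-1}$}

The two shears in \eqref{eq:T} differ only by an exchange of coordinates. We can therefore treat them one at a time by means of the area-preserving map
\[
R(x,y)=(y,\ x-\alpha\tau(y)).
\]
The Chirikov standard map is often written in a similar form; see, e.g., \cite{BXY}. With $x'=x-\alpha\tau(y)$, we have
\begin{equation}\label{eq:root}
R^2(x,y)=R(y,x')=(x',\ y-\alpha\tau(x'))=T_\alpha^{-1}(x,y).
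\end{equation}
The advantage of $R$ is that it is affine between consecutive horizontal lines $y\in\frac12\Z$, whatever the value of $\alpha$.

\subsection{An anisotropic norm and reduction of the proof}

For $g\in W^{1,\infty}(\T^2)$, real numbers $a,b$, and a bounded interval $I\subset\R$, write
\[
g[a,b,I]=\int_Ig(a+by,\,y)\,\dee y .
\]
We define $\tnorm g$ to be the smallest $K\ge0$ such that
\begin{align}
\big|g[a,b,I]\big|&\le K\sqrt{\alpha|I|},\label{eq:norm1}\\
\big|g[a+h,b,I]-g[a,b,I]\big|&\le K\sqrt{|h|}\label{eq:norm2}
\end{align}
whenever $a\in\R$, $|b|\le1$, $|h|\le1$, and $|I|\le1$. Both inequalities hold with $K=\|g\|_{W^{1,\infty}}$, so
\begin{equation}\label{eq:normlip}
\tnorm g\le\|g\|_{W^{1,\infty}} .
\end{equation}
The two conditions are reduced forms of the strong stable and strong unstable norms of \cite{DL,LM}. No test functions or weak norm are needed, and the weight $\sqrt\alpha$ is chosen so that a single application of $R$ improves both conditions.

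\begin{proposition}\label{prop:contraction}
If $g\in W^{1,\infty}(\T^2)$ has mean zero, then $\tnorm{g\circ R}\le20\,\alpha^{-1/2}\,\tnorm g$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $g=f\circ T_\alpha^{-n}$. Composition with $R$ preserves the class of mean-zero Lipschitz functions. Hence \eqref{eq:root}, \eqref{eq:normlip}, and $2n$ applications of Proposition~\ref{prop:contraction} give
\[
\tnorm g\le(400/\alpha)^n\|f\|_{W^{1,\infty}} .
\]
To pass to $H^{-1}$, set $P(x)=g[x,0,[0,1]]$ and $Q(x,y)=g[x,0,[0,y]]-yP(x)$ for $0\le y\le1$. Since $Q$ vanishes at $y=0$ and $y=1$, it is continuous on $\T^2$, and $g=P+\partial_yQ$. By \eqref{eq:norm1},
\[
\|g\|_{H^{-1}}\le\|P\|_{L^\infty}+\|Q\|_{L^\infty}\le3\sqrt\alpha\,\tnorm g .\qedhere
\]
\end{proof}

\subsection{Proof of the contraction estimate}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
By homogeneity we may assume that $\tnorm g=1$. In what follows $a\in\R$, $|b|\le1$, and $|h|\le1$.

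\smallskip
\textbf{Step 1} (Intervals of any length): If $|I|=1$, then $\int_0^1g[a+h,b,I]\,\dee h=\int_{\T^2}g=0$. Averaging \eqref{eq:norm2} over $h\in[0,1]$ therefore gives $|g[a,b,I]|\le1$, which improves on \eqref{eq:norm1} by a factor of $\sqrt\alpha$. Any bounded interval $J$ consists of at most $|J|$ unit intervals and one remainder of length at most $\min(1,|J|)$. Hence
\begin{align}
\big|g[a,b,J]\big|&\le|J|+\sqrt{\alpha|J|},\label{eq:long1}\\
\big|g[a+h,b,J]-g[a,b,J]\big|&\le(|J|+1)\sqrt{|h|}.\label{eq:long2}
\end{align}

\textbf{Step 2} (Change of variables): Let $I$ be an interval on which $\tau$ is affine, so that $|I|\le1/2$. On $I$ we can write $by-\alpha\tau(y)=c+\lambda y$, where $c$ and $\lambda=b\pm\alpha$ do not depend on $a$, and $|\lambda|\ge\alpha/2\ge2$. The substitution $v=a+c+\lambda y$ gives
\begin{equation}\label{eq:change}
(g\circ R)[a,b,I]=\int_Ig(y,\ a+c+\lambda y)\,\dee y=\frac1{|\lambda|}\,g[a',b',J],
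\end{equation}
where
\[
a'=-\frac{a+c}\lambda,\qquad b'=\frac1\lambda,\qquad J=a+c+\lambda I .
\]
Here $|b'|\le1$ and $|J|=|\lambda||I|$, so \eqref{eq:long1} yields
\begin{equation}\label{eq:piece1}
\big|(g\circ R)[a,b,I]\big|\le|I|+\sqrt{\frac{\alpha|I|}{|\lambda|}}\le3\sqrt{|I|}=\frac3{\sqrt\alpha}\sqrt{\alpha|I|}.
\end{equation}

\textbf{Step 3} (Translation): Replacing $a$ by $a+h$ in \eqref{eq:change} changes $a'$ to $a'-h/\lambda$ and $J$ to $J+h$. For the first change, \eqref{eq:long2} gives
\[
\big|g[a'-h/\lambda,b',J+h]-g[a',b',J+h]\big|\le(|J|+1)\sqrt{|h|/|\lambda|}.
\]
For the second, let $p\le q$ be the endpoints of $J$ and use $\int_{p+h}^{q+h}-\int_p^q=\int_q^{q+h}-\int_p^{p+h}$. The two integrals on the right are over intervals of length $|h|\le1$, so \eqref{eq:norm1} gives
\[
\big|g[a',b',J+h]-g[a',b',J]\big|\le2\sqrt{\alpha|h|}.
\]
We add these bounds and divide by $|\lambda|$. Since $(|J|+1)/|\lambda|=|I|+1/|\lambda|\le1$, the result is
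\begin{equation}\label{eq:piece2}
\big|(g\circ R)[a+h,b,I]-(g\circ R)[a,b,I]\big|\le\sqrt{\frac{|h|}{|\lambda|}}+\frac{2\sqrt{\alpha|h|}}{|\lambda|}\le\frac6{\sqrt\alpha}\sqrt{|h|}.
\end{equation}

Finally, the points of $\frac12\Z$ cut any interval of length at most one into at most three pieces, and $\tau$ is affine on each. Summing \eqref{eq:piece1} and \eqref{eq:piece2} over these pieces shows that $g\circ R$ satisfies \eqref{eq:norm1} and \eqref{eq:norm2} with $K=18/\sqrt\alpha$. This proves the proposition.
\end{proof}

\end{document}
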